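# Inverse cross-correlations of diffuse fields: exact scattering theory and passive retrieval of antenna coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations of a diffuse field give access to the coupling between antennas that only receive. In a lossy chaotic cavity, however, the average correlation depends on the chamber, and it can be identical for two uncoupled antennas and for two strongly coupled ones. Here, we consider the inverse of the cross-correlation matrix. Within random matrix theory, we derive the exact dependence of its mean and covariance on the free-space scattering matrix of $n$ lossless receivers. The result holds for arbitrary absorption and source coupling, provided that there are at least $n+4$ sources. These two moments determine the whole scattering matrix up to one global phase, which no statistic of the correlation can fix. One frequency and one set of matched loads suffice. For a generic array of three or more antennas, the absorption and the source properties need not be known. For any other array, two calibration constants are enough.

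## I. INTRODUCTION

Two passive sensors in a diffuse field can measure the response between them, because the correlation of their signals gives the imaginary part of the Green's function [1,2]. This Green's function retrieval is a standard tool in ultrasonics and seismology, and it has been extended to microwaves [3]. Antennas absorb part of the field that they probe. For them, the relevant law is that of thermal noise in a multiport: the correlation matrix is proportional to $1-rr^\dagger$, where $r$ is the scattering matrix seen from the ports [4]. In a reverberation chamber (RC), a few sources and a stirrer produce the diffuse field, which suggests measuring the coupling within an array without making any of its elements transmit [5,6].

The scattering theory of this measurement is due to Davy *et al.* [7]. They found that the average correlation is $\eta\langle 1-rr^\dagger\rangle$, where $\eta$ is the share of the $M$ sources in the decay rate of the cavity. They obtained this law either by treating the losses as channels equivalent to the sources, or to leading order in $1/M$, and derived the variance for Gaussian transmission coefficients. Three obstacles separate the law from a measurement of the coupling: $\eta$ must be determined separately, $r$ contains the reverberation of the chamber, and $1-rr^\dagger$ does not determine $r$. Mutual impedances of two and three antennas have since been reconstructed experimentally from field correlations [8], and scattering parameters or impedances can be estimated by switching known loads [9,10]. We show below that the average correlation at one frequency and one termination cannot suffice for this purpose. Random matrix theory (RMT) also provides exact distributions of scattering amplitudes and reflection eigenvalues [11–13], but these take the absorption and the couplings as inputs.

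In this article, we remove the three obstacles by inverting the correlation matrix before averaging. The inverse is a quadratic polynomial in the reverberant response, so that symmetry alone fixes the form of its moments. Its mean gives the singular values of the free-space scattering matrix, its fluctuations give the missing phases, and the two together give the unknown chamber constants. The reduction to ideal coupling on which we rely is well known [14–17]. To our knowledge, the moment identities and the retrieval result are new. The work is entirely analytical.

## II. THEORY

### A. Chaotic cavity with direct coupling

We consider $n\ge2$ receivers with matched loads and $M$ sources, at a fixed frequency. If $t$ is the $n\times M$ transmission matrix from the sources to the receivers, the cross-correlation matrix of one realization of the cavity is

$$C=tt^\dagger. \tag{1}$$

Our $C_{12}$ is the complex conjugate of that of Ref. [7]. The average over realizations is denoted by $\langle\dots\rangle$, and $*$ denotes entrywise conjugation.

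The cavity is described by a matrix $S_c$ of size $n+L$ from the circular orthogonal ensemble (COE). Its first $n$ channels, with amplitudes $u$, face the receivers. The other $L$, with amplitudes $v$, face the sources and the absorbers:

$$v^{\rm in}=\Lambda v^{\rm out}+\Theta\sigma. \tag{2}$$

Here $\sigma$ contains the source amplitudes, $\Lambda$ is any fixed matrix with $\|\Lambda\|<1$, and $\Theta$ is any fixed $L\times M$ matrix of rank $M$. This covers mismatched sources, unequal source powers and localized losses. Uniform absorption corresponds to many weakly coupled channels [18], and the model is equivalent to an effective Hamiltonian drawn from the Lorentzian ensemble [15].

Eliminating $v$ gives $u^{\rm out}=r_0u^{\rm in}+t_0\sigma$, with $\|r_0\|\le1$. The COE is invariant under $S_c\to(U\oplus1)S_c(U\oplus1)^T$. Hence, for every unitary $n\times n$ matrix $U$,

$$(r_0,t_0)\ \text{ and }\ (Ur_0U^T,\,Ut_0)\ \text{ have the same distribution.} \tag{3}$$

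The receivers form a lossless reciprocal network between their ports and the channels $u$. Its scattering matrix is the symmetric unitary matrix $\begin{pmatrix}\bar S&\tau\\ \tau^T&\rho\end{pmatrix}$, with $\|\bar S\|<1$. The reflection matrix measured in the cavity is $r=\bar S+\tau(1-r_0\rho)^{-1}r_0\tau^T$, and Eq. (3) with $U=e^{\mathrm i\phi}$ gives $\langle r\rangle=\bar S$. Thus $\bar S$ contains the direct reflections and couplings. It is the free-space scattering matrix, supplemented by any unstirred paths between the receivers, and it is the quantity that we seek.

The transmission matrix is

$$t=\tau(1-r_0\rho)^{-1}t_0=(X+r_0Z)^{-1}t_0,\qquad X=\tau^{-1},\quad Z=-\rho\tau^{-1}. \tag{4}$$

Unitarity gives $\tau\tau^\dagger=1-\bar S\bar S^\dagger$ and $\bar S^*\tau+\tau^*\rho=0$. Therefore $Z=X^*\bar S^*$, and

$$X^\dagger X=(1-\bar S\bar S^\dagger)^{-1}\equiv p,\qquad Z^\dagger Z=p-1\equiv q,\qquad X^\dagger Z^*=p\bar S\equiv\Phi. \tag{5}$$

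As in Ref. [14], we use the Takagi factorization

$$\bar S=\sum_{i=1}^n s_i\,e^{\mathrm i\theta_i}\,e_ie_i^T, \tag{6}$$

with orthonormal vectors $e_i$ and singular values $0\le s_i<1$. The $e_i$ are eigenvectors of $p$ and $q$, with eigenvalues $p_i=1/(1-s_i^2)$ and $q_i=s_i^2p_i$. The matrix $\Phi$ is symmetric. It has the form (6) with $s_i$ replaced by $f_i=\sqrt{p_iq_i}$.

### B. Average correlation in lossy cavities

We first establish what the usual average can measure. For given $\bar S$, the network is fixed up to $(X,Z)\to(UX,U^*Z)$, which by Eq. (3) does not change the distribution of $t$. Moreover, for unitary $V$, the replacement $\bar S\to V\bar SV^T$ is realized by $\tau\to V\tau$ and turns $C$ into $VCV^\dagger$. This has two consequences.

First, the choice $V=e^{\mathrm i\phi}$ shows that the entire distribution of $C$ is independent of the global phase of $\bar S$.

Second, the choices $V=\sum_i\pm e_ie_i^\dagger$ leave $\bar S$ unchanged, so that $\langle C\rangle$ is diagonal in the basis $e_i$. It is then unchanged by $V=\sum_ie^{\mathrm i\phi_i}e_ie_i^\dagger$, which shifts each $\theta_i$ by $2\phi_i$. *The average correlation is therefore independent of all $n$ phases $\theta_i$.* This affects the moduli of the scattering parameters as well. For example,

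$$\bar S=\begin{pmatrix}s&0\\0&s\end{pmatrix}\qquad\text{and}\qquad\bar S=\begin{pmatrix}0&s\\s&0\end{pmatrix}$$

give the same $\langle C\rangle$ in every chamber. The first pair of antennas is uncoupled, whereas the second is matched and coupled.

The results of Ref. [7] can be made exact in the equivalent-channel model used there. In that model, $\Lambda=0$ and $\Theta$ selects $M\geq1$ of the $L\ge n$ channels, so that $\eta=M/L$. The transmission matrix $t_L$ from all $L$ channels satisfies $t_Lt_L^\dagger=1-rr^\dagger\equiv C_0$. A unitary mixing of these channels preserves both the COE and $r$. The orthonormal rows of $C_0^{-1/2}t_L$ are thus uniformly distributed and independent of $r$, and

$$C=C_0^{1/2}BC_0^{1/2}. \tag{7}$$

Here $B$ is an $n\times n$ principal block of a uniformly random projector of rank $M$ in $\mathbb C^L$, independent of $r$. The covariance of the projector is a combination of $\delta_{ij}\delta_{kl}$ and $\delta_{il}\delta_{kj}$. Since the projector and its square both have trace $M$, this combination is $\eta(1-\eta)(L\delta_{il}\delta_{kj}-\delta_{ij}\delta_{kl})/(L^2-1)$. Averaging at fixed $r$, we obtain

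$$\langle C\rangle_r=\eta C_0,\qquad \big\langle|C_{12}-\eta C_{0,12}|^2\big\rangle_r=\frac{\eta(1-\eta)}{L^2-1}\left(L\,C_{0,11}C_{0,22}-|C_{0,12}|^2\right). \tag{8}$$

The variance reduces to that of Ref. [7] for $L\gg1$ and equally coupled receivers. Even this exact mean does not give a free-space quantity, since $\langle C_0\rangle=1-\bar S\bar S^\dagger-\langle\delta r\,\delta r^\dagger\rangle$ with $\delta r=r-\bar S$.

### C. Average of the inverse correlation

We return to arbitrary $\Lambda$ and $\Theta$, and assume from now on that $M\ge n+4$. The matrix $Y=(t_0t_0^\dagger)^{-1}$ then exists almost surely and has finite second moments (see Appendix 1). By Eq. (4),

$$K\equiv C^{-1}=(X+r_0Z)^\dagger\,Y\,(X+r_0Z). \tag{9}$$

The multiple reflections between the receivers and the cavity make $C$ an infinite series in $r_0$, whereas $K$ is only quadratic.

Equation (3) implies that $\langle Yr_0\rangle=0$, that $\langle Y\rangle=a\,1$ and that $\langle r_0^\dagger Yr_0\rangle=b\,1$, with scalars $a>0$ and $b\ge0$. These constants depend on $n$, on the chamber and on the sources, but not on $\bar S$. Using Eq. (5), we find

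$$\langle K\rangle=a\,p+b\,q=\frac{a+b\,\bar S\bar S^\dagger}{1-\bar S\bar S^\dagger}. \tag{10}$$

This relation is exact, whatever the absorption and the modal overlap. The off-diagonal elements of $\langle K\rangle$ are proportional to those of the free-space matrix $(1-\bar S\bar S^\dagger)^{-1}$, with no additive contribution from the reverberation.

### D. Fluctuations of the inverse correlation

Let $X_i$ and $Z_i$ be the columns of $X$ and $Z$, so that $K_{ij}=(X_i+r_0Z_i)^\dagger Y(X_j+r_0Z_j)$. The average $\langle K_{ij}K_{kl}\rangle$ is linear in each of the four pairs

$$(X_i^*,Z_i^*),\qquad (X_j,Z_j),\qquad (X_k^*,Z_k^*),\qquad (X_l,Z_l).$$

By Eq. (3), it is invariant under $(X,Z)\to(UX,U^*Z)$. A multilinear invariant of the unitary group is a sum of products of contractions, each of which joins a vector transforming with $U$ to one transforming with $U^*$ [19].

Joining the indices $i$ and $j$ gives $X_i^\dagger X_j=p_{ij}$ or $Z_i^\dagger Z_j=q_{ij}$, and similarly for $(k,l)$, $(i,l)$ and $(k,j)$. Joining $i$ and $k$ gives $X_i^\dagger Z_k^*=\Phi_{ik}$ or $Z_i^\dagger X_k^*=\Phi_{ki}$, and these are equal. Joining $j$ and $l$ likewise gives $\Phi_{jl}^*$. Hence

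$$\langle K_{ij}K_{kl}\rangle=\sum_{A,A'\in\{p,q\}}\left(\alpha_{AA'}A_{ij}A'_{kl}+\beta_{AA'}A_{il}A'_{kj}\right)+c\,\Phi_{ik}\Phi^*_{jl}, \tag{11}$$

where all the coefficients are independent of $\bar S$.

The last term contains $\bar S$ itself, rather than $\bar S\bar S^\dagger$. To isolate it, take two orthogonal eigenvectors $x$ and $y$ of $p$. By Eq. (10), these are the eigenvectors of $\langle K\rangle$, so they can be measured. Since $x^\dagger py=x^\dagger qy=0$, the sum in Eq. (11) drops out:

$$\big\langle(x^\dagger Ky)^2\big\rangle=c\,(x^\dagger\Phi x^*)\,(y^\dagger\Phi y^*)^*. \tag{12}$$

The left-hand side is a pseudo-variance: it involves the square, not the squared modulus.

The derivation of Eq. (11) holds for any $X$ and $Z$ such that $X^\dagger Z^*$ is symmetric. The choice $X=Z=1$ identifies the coefficient as

$$c=\langle\hat K_{12}^2\rangle,\qquad \hat K=(1+r_0)^\dagger Y(1+r_0). \tag{13}$$

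We prove in Appendix 1 that $c>0$ for every $L$, $\Lambda$ and $\Theta$.

Physically, this term comes from the interference between the direct reflection at the antennas and the wave that returns from the cavity. It relies on reciprocity. If $S_c$ were drawn from the circular unitary ensemble, the additional invariance $r_0\to r_0U$ would make the distribution of $C$ depend on $\bar S\bar S^\dagger$ alone.

## III. RETRIEVAL OF THE SCATTERING MATRIX

Equations (10) and (12) lead to our main result.

*Consider two systems as defined in Sec. II A, with the same number $n\geq2$ of receivers and at least $n+4$ sources each. Suppose that they have the same moments $\langle K_{ij}\rangle$ and $\langle K_{ij}K_{kl}\rangle$. Their direct scattering matrices then satisfy $\bar S'=e^{\mathrm i\phi}\bar S$ in each of the following cases:*

*(i) the two chambers have the same constants $a$ and $b$;*

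*(ii) $\bar S$ has at least three distinct nonzero singular values.*

In case (ii), the two systems may have different $L$, $M$, $\Lambda$ and $\Theta$. By Sec. II B, the phase $\phi$ cannot be removed using correlations. It corresponds to a common shift of the reference planes, and one known nonzero element of $\bar S$ fixes it. We now prove the two cases and give the reconstruction.

### A. Calibrated chamber

The constants $a$ and $b$ can be found from Eq. (10), using one known $n$-port array with two distinct singular values. For the unknown array, the eigenvalues $\lambda_i=ap_i+bq_i$ of $\langle K\rangle$ then give

$$s_i^2=\frac{\lambda_i-a}{\lambda_i+b}. \tag{14}$$

Suppose first that the $s_i$ are distinct and nonzero. The eigenvectors of $\langle K\rangle$, with any choice of phases, can then serve as the $e_i$ in Eq. (6). For $i\ne j$, Eq. (12) becomes

$$\mu_{ij}\equiv\big\langle(e_i^\dagger Ke_j)^2\big\rangle=c\,f_if_j\,e^{\mathrm i(\theta_i-\theta_j)}. \tag{15}$$

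Since $c>0$, it follows that

$$\bar S=e^{\mathrm i\theta_1}\Big(s_1e_1e_1^T+\sum_{i\ge2}s_i\frac{\mu_{i1}}{|\mu_{i1}|}\,e_ie_i^T\Big). \tag{16}$$

The value of $c$ is not needed. Pseudo-variances are used in a similar way to remove phase ambiguities in blind source separation [20].

We now allow repeated or vanishing singular values. Equation (10) still gives $p'=p$. Choose the vectors $e_i$ of $\bar S$ so that all $\theta_i=0$, and set $\varphi_i=e_i^\dagger\Phi'e_i^*$. Since $\Phi'$ is symmetric and $\Phi'\Phi'^\dagger=pq$, the vector $\Phi'e_i^*$ has norm $f_i$, and so $|\varphi_i|\le f_i$. Applying Eq. (12) to both systems gives

$$c\,f_if_j=c'\varphi_i\varphi_j^*\qquad(i\ne j).$$

If at least two of the $f_i$ are nonzero, this implies $c\le c'$. Exchanging the two systems gives $c=c'$. Therefore $\varphi_i=e^{\mathrm i\phi}f_i$ with a common phase $\phi$. Equality in the Cauchy–Schwarz inequality then gives $\Phi'e_i^*=e^{\mathrm i\phi}f_ie_i$, that is, $\Phi'=e^{\mathrm i\phi}\Phi$.

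If only $f_1$ is nonzero, the symmetric matrix $\Phi'$ has its range along $e_1$ and has norm $f_1$, so that again $\Phi'=e^{\mathrm i\phi}\Phi$. If all the $f_i$ vanish, $\Phi'=\Phi=0$. Since $\bar S=p^{-1}\Phi$, case (i) is proved.

In particular, the two pairs of antennas in Sec. II B are now distinguished. The uncoupled pair has $\langle K_{12}^2\rangle=cs^2/(1-s^2)^2$, and the coupled pair has $\langle K_{12}^2\rangle=0$.

### B. Unknown chamber

Let $i$, $j$ and $k$ label three distinct nonzero singular values. By Eq. (15), the measurable quantity $h_i=|\mu_{ij}\mu_{ik}/\mu_{jk}|$ equals $cf_i^2=cp_iq_i$. Expressing $p_i$ and $q_i$ through $\lambda_i$, we find

$$h_i=\frac{c}{(a+b)^2}\,(\lambda_i-a)(\lambda_i+b). \tag{17}$$

The three measured points $(\lambda_i,h_i)$ have distinct abscissae and so determine a unique parabola. *Its larger root is $a$ and its smaller root is $-b$.* The array under test therefore calibrates the chamber by itself.

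If a singular value is repeated, we replace $|\mu_{ij}|$ by the maximum of $|\langle(x^\dagger Ky)^2\rangle|$ over unit vectors $x$ and $y$ in the two eigenspaces of $\langle K\rangle$. By Eq. (12), this maximum is again $cf_if_j$, so that Eq. (17) still holds. Two systems with the same moments thus have the same parabola, and hence the same $a$ and $b$. This reduces case (ii) to case (i) and completes the proof.

The condition in case (ii) is generic for $n\ge3$. A pair of antennas can be treated by adding auxiliary mismatched receivers, whose properties need not be known. Every further singular value gives another point on the same parabola, and hence a test of the model.

### C. Accuracy of the reconstruction

For distinct nonzero $s_i$, the reconstruction is a smooth function of the two moments of $K$. Replacing these by averages over $N_r$ independent realizations gives an estimate that converges almost surely to $\bar S$, up to its global phase. For $M\ge n+8$, the fourth moments of $K$ are finite (Appendix 1), and the central limit theorem gives an error of order $N_r^{-1/2}$.

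In the equivalent-channel model, the constants can be evaluated in closed form (see Appendix 2):

$$a=\frac{L(L-n)}{(M-n)(L-n-1)},\qquad b=\frac{n+1}{L}\,a,\qquad c=\frac{2L(L+n+1)}{(M-n)(M-n-1)(L-n-3)}. \tag{18}$$

The exact variance of $e_1^\dagger Ke_2$ is given by Eq. (A9). For $L\to\infty$ at fixed $n$ and $\eta$, the relative strength of the phase signal is

$$\chi\equiv\frac{|\mu_{12}|}{\langle|e_1^\dagger Ke_2|^2\rangle}\ \longrightarrow\ \frac{2\eta\,s_1s_2}{1-\eta+\eta(s_1^2+s_2^2)}. \tag{19}$$

The signal therefore survives in an arbitrarily overmoded cavity, provided that the sources account for a finite share of the decay rate. As an order-of-magnitude estimate, resolving a phase requires $N_r\gg\chi^{-2}$. The two-dimensional cavity of Ref. [7], with $M=16$ and $\eta\approx0.86$, is in the favorable regime unless the receivers are nearly matched and uncoupled. When $\eta\ll1$, the required number of realizations grows as $\eta^{-2}$.

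## IV. CONCLUSION

In conclusion, we have derived exact expressions for the mean and the covariance of the inverse cross-correlation matrix in a lossy chaotic cavity. They determine the direct scattering matrix of the receivers up to a global phase, whereas the average correlation misses $n$ phases and is biased by the reverberation. The retrieval requires neither transmission from the array nor switching of its loads. For a generic array of three or more antennas, it requires no calibration either.

The result rests on the RMT description of the cavity. It also assumes lossless antennas, noise-free measurements, and no unstirred path from the sources to the receivers. Finally, it needs $n+4$ sources in each realization of the cavity. It therefore does not cover the single-source RC experiment of Ref. [7], to which only Sec. II B applies. Whether an exact, calibration-free retrieval is possible with one source remains open.

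## APPENDIX

### 1. Existence of the moments and sign of $c$

We first represent $\hat K$ in terms of Gaussian variables. The COE can be parametrized as [15]

$$S_c=\frac{1-\mathrm iH}{1+\mathrm iH},\qquad H=\begin{pmatrix}H_0&w\\w^T&H'\end{pmatrix},$$

where $H$ is real symmetric, with density proportional to $|\det(1+\mathrm iH)|^{-(n+L+1)}$. The difference of the incoming and outgoing amplitudes is then $\mathrm iH$ times their sum.

Impose $u^{\rm in}=-u^{\rm out}$ and let $\xi=v^{\rm in}+v^{\rm out}$. Then $u^{\rm out}=-\mathrm iw\xi/2$ and $v^{\rm in}-v^{\rm out}=\mathrm iH'\xi$. With the unitary matrix $S'=(1-\mathrm iH')(1+\mathrm iH')^{-1}$, Eq. (2) reads

$$(1-\Lambda S')(1+\mathrm iH')\,\xi=2\Theta\sigma.$$

The solution is unique, so $1+r_0$ is invertible, and

$$(1+r_0)^{-1}t_0=\omega\Psi,\qquad \omega=w(1+H'^2)^{-1/2},\qquad \Psi=-\mathrm i\,\frac{(1+H'^2)^{1/2}}{1+\mathrm iH'}\,(1-\Lambda S')^{-1}\Theta. \tag{A1}$$

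The fraction in $\Psi$ is unitary and $\|1-\Lambda S'\|\le2$. Hence $\Psi^\dagger\Psi\ge\Theta^\dagger\Theta/4\ge\varepsilon$ for a constant $\varepsilon>0$.

With $P=1+\omega\omega^T$, the Schur complement formula gives

$$\det(1+\mathrm iH)=\det(1+\mathrm iH')\,\det\!\big[P+\mathrm i(H_0-\omega H'\omega^T)\big].$$

We integrate over $H_0$ by setting $H_0-\omega H'\omega^T=P^{1/2}H_1P^{1/2}$, with Jacobian $(\det P)^{(n+1)/2}$. This shows that $\omega$ is independent of $H'$ and has density proportional to $(\det P)^{-(\nu+L)/2}$, where $\nu=L+n+1$. Now

$$(\det P)^{-(\nu+L)/2}\propto\int_{\Omega>0}d\Omega\,(\det\Omega)^{(\nu+L-n-1)/2}\,e^{-\mathrm{Tr}(\Omega P)/2}.$$

We may therefore write $\omega=\Omega^{-1/2}g$. Here $g$ is an $n\times L$ matrix of standard real Gaussian variables, $\Omega$ is a real Wishart matrix with $\nu$ degrees of freedom, and $g$, $\Omega$ and $\Psi$ are independent. Thus

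$$\hat K=\Omega^{1/2}R\,\Omega^{1/2},\qquad R=(g\Psi\Psi^\dagger g^T)^{-1}. \tag{A2}$$

*Moments.* The matrix $R$ is the inverse Gram matrix of the rows $z_i=g_i\Psi$. Hence $1/R_{11}=g_1\Psi\Pi_1\Psi^\dagger g_1^T$, where $\Pi_1$ is the projector orthogonal to $z_2,\dots,z_n$.

The positive semidefinite matrix $\Psi\Pi_1\Psi^\dagger$ is independent of $g_1$ and has at least $M-n+1$ eigenvalues not smaller than $\varepsilon$. Only its real part enters the quadratic form. This real part is at least half of the matrix, because the complex conjugate is also positive semidefinite. Therefore $1/R_{11}$ is bounded below by $\varepsilon/2$ times a chi-squared variable with $M-n+1$ degrees of freedom. The same holds for each $R_{ii}$. It follows that $R$ and $\hat K$ exist almost surely and have finite moments of order $\ell$ whenever $M\ge n+2\ell$.

By Eq. (3) with $U=\mathrm i$, the matrix $(1-r_0)^\dagger Y(1-r_0)$ has the same distribution as $\hat K$. The sum of the two is $2Y+2r_0^\dagger Yr_0\ge2Y$. Hence $Y$ has finite moments of order $\ell$, and so does $K$ by Eq. (9).

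*Sign of $c$.* The distribution of $R$ is invariant under real orthogonal conjugation, so that

$$\langle R_{ij}R_{kl}\rangle=\gamma_1\delta_{ij}\delta_{kl}+\gamma_2\delta_{il}\delta_{kj}+\gamma_3\delta_{ik}\delta_{jl},$$

with $\gamma_1=\langle R_{11}R_{22}\rangle>0$, $\gamma_2=\langle|R_{12}|^2\rangle\ge0$ and $\gamma_3=\langle R_{12}^2\rangle$. Using $\langle\Omega_{12}^2\rangle=\nu$ and $\langle\Omega_{11}\Omega_{22}\rangle=\nu^2$ in Eqs. (13) and (A2), we get

$$c=\nu(\gamma_1+\gamma_2)+\nu^2\gamma_3. \tag{A3}$$

It remains to show that $\gamma_3\ge0$. We condition on $\Psi$ and on $z_3,\dots,z_n$, and let $\Pi$ be the projector orthogonal to these rows. The vectors $z=z_1\Pi$ and $z'=z_2\Pi$ are then independent and identically distributed. The upper $2\times2$ block of $R$ is the inverse of their Gram matrix. With $\zeta=zz'^\dagger/(|z||z'|)$,

$$R_{12}^2=\frac{\zeta^2}{|z|^2|z'|^2(1-|\zeta|^2)^2}=\sum_{k\ge0}(k+1)\,\frac{\zeta^{k+2}\zeta^{*k}}{|z|^2|z'|^2}. \tag{A4}$$

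The $k$th fraction is the Hermitian scalar product of the tensors $T_k(z)$ and $T_k(z')$, where

$$T_k(z)=|z|^{-2k-4}\,z^{\otimes(k+2)}\otimes z^{*\otimes k}.$$

Its conditional average is therefore $\|\langle T_k(z)\rangle\|^2\ge0$. The series can be averaged term by term, because the moduli of its terms sum to the integrable quantity $|R_{12}|^2$. Hence $\gamma_3\ge0$ and $c>0$.

*A lower bound.* The term $k=0$ gives a bound in which $L$ does not appear explicitly. Regard $z$ as a real Gaussian vector with covariance $\Sigma$, and let $\kappa=\mathrm{Tr}\,\Sigma$. Since $|z|^{-4}=\int_0^\infty y\,e^{-y|z|^2}dy$, its second-moment matrix weighted by $|z|^{-4}$ is $F(\Sigma)$, where

$$F(x)=\int_0^\infty\frac{y\,x}{1+2yx}\,\det(1+2y\Sigma)^{-1/2}\,dy.$$

For $0\le x\le\kappa$, we have $F'(x)\ge\int_0^\infty y\,e^{-5y\kappa}dy=1/(25\kappa^2)$.

Let $J$ be the real matrix of multiplication by $\mathrm i$. In the Hilbert–Schmidt norm,

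$$\|[\Sigma,J]\|=\sqrt2\,\|\langle z^Tz\rangle\|,\qquad \|[F(\Sigma),J]\|=\sqrt2\,\|\langle T_0\rangle\|.$$

Comparing the two commutators in the eigenbasis of $\Sigma$ gives $\|\langle T_0\rangle\|\ge\|\langle z^Tz\rangle\|/(25\kappa^2)$. In terms of the normalized internal fields $\psi=\Psi\Pi/\sqrt\nu$,

$$c\ge\frac1{625}\left\langle\frac{\|\psi^T\psi\|^2}{(\mathrm{Tr}\,\psi^\dagger\psi)^4}\right\rangle. \tag{A5}$$

The ratio $\|\psi^T\psi\|/\mathrm{Tr}\,\psi^\dagger\psi$ is a multi-source version of the phase rigidity [21]. Thus $c$ stays away from zero as $L\to\infty$ whenever, with a probability that does not tend to zero, the fields keep a bounded norm and a phase rigidity bounded below.

### 2. Equivalent-channel model

We set $d=L-n$, $m=M-n$, $D=d(d-1)(d-3)$ and $N=C_0^{-1}$. We use the moments of inverse Wishart matrices of size $n$ with unit covariance [22,23]. For a complex matrix $W$ with $M$ degrees of freedom,

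$$\langle W^{-1}\rangle=\frac1m,\qquad\langle W^{-1}_{ij}W^{-1}_{kl}\rangle=\frac{m\,\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}}{m(m^2-1)}.$$

For a real matrix $W$ with $L$ degrees of freedom,

$$\langle W^{-1}\rangle=\frac1{d-1},\qquad\langle W^{-1}_{ij}W^{-1}_{kl}\rangle=\frac{(d-2)\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}+\delta_{ik}\delta_{jl}}{D}.$$

In Eq. (7), $B^{-1}$ is distributed as $1+W_2^{1/2}W_1^{-1}W_2^{1/2}$, where $W_1$ and $W_2$ are independent complex Wishart matrices with $M$ and $L-M$ degrees of freedom. Therefore $\langle K\rangle_r=(d/m)N$, and

$$\langle K_{ij}K_{kl}\rangle_r=j_1N_{ij}N_{kl}+j_2N_{il}N_{kj},\qquad j_1=\frac{d(dm-1)}{m(m^2-1)},\quad j_2=\frac{d(d-m)}{m(m^2-1)}. \tag{A6}$$

The matrix $N$ is the matrix $K$ for $M=L$. In that case $\Psi$ is unitary, and Eq. (A2) gives $\hat N=\Omega^{1/2}(gg^T)^{-1}\Omega^{1/2}$. Since $\nu+d-1=2L$,

$$\langle\hat N_{11}\rangle=\frac{\nu}{d-1},\qquad\langle\hat N_{12}^2\rangle=\frac{2L\nu}{D},\qquad\mathrm{cov}(\hat N_{11},\hat N_{22})=\frac{4L\nu}{(d-1)D}. \tag{A7}$$

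For $M=L$, we also have $Y=(1-r_0r_0^\dagger)^{-1}$ with $r_0$ symmetric. Hence $r_0^\dagger Yr_0=Y^T-1$, the matrix $G=Yr_0$ is symmetric, and $GG^\dagger=Y^2-Y$. The constants in $\langle N\rangle=a_0p+b_0q$ thus satisfy $a_0-b_0=1$ and $a_0+b_0=\nu/(d-1)$. This gives $a_0=L/(d-1)$ and $b_0=(n+1)/(d-1)$. Equation (18) follows from

$$a=\frac dm\,a_0,\qquad b=\frac dm\,b_0,\qquad c=(j_1+j_2)\langle\hat N_{12}^2\rangle.$$

For the variance, we work in the basis $e_i$ with $\theta_i=0$, and take $X=p^{1/2}$ and $Z=q^{1/2}$. Equation (9) becomes

$$\begin{aligned}N_{12}&=\sqrt{p_1p_2}\,Y_{12}+\sqrt{q_1q_2}\,Y_{12}^*+\sqrt{p_1q_2}\,G_{12}+\sqrt{q_1p_2}\,G_{12}^*,\\ N_{ii}&=(p_i+q_i)Y_{ii}-q_i+2f_i\,\mathrm{Re}\,G_{ii}.\end{aligned} \tag{A8}$$

By Eq. (3) with diagonal $U$, the four terms of $N_{12}$ are mutually orthogonal, and the $G_{ii}$ do not contribute to $\mathrm{cov}(N_{11},N_{22})$.

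Define $\epsilon_1=\mathrm{cov}(Y_{11},Y_{22})$, $\epsilon_2=\langle|Y_{12}|^2\rangle$ and $\epsilon_3=\langle|G_{12}|^2\rangle$. Setting $p=q=1$ in Eq. (A8) and comparing with Eq. (A7) gives

$$\epsilon_1=\frac{L\nu}{(d-1)D},\qquad\epsilon_2+\epsilon_3=\frac{L\nu}{D}.$$

Unitary invariance gives $\langle|G_{11}|^2\rangle=2\epsilon_3$ and $\mathrm{var}\,Y_{11}=\epsilon_1+\epsilon_2$. The identity $GG^\dagger=Y^2-Y$ then yields $(n+1)\epsilon_3=a_0b_0+\epsilon_1+n\epsilon_2$. The solution is $\epsilon_2=L(n+2)/D$ and $\epsilon_3=L(L-1)/D$. With Eq. (A6), we finally obtain

$$\begin{aligned}\langle|e_1^\dagger Ke_2|^2\rangle={}&j_1\big[\epsilon_2(p_1p_2+q_1q_2)+\epsilon_3(p_1q_2+q_1p_2)\big]\\&+j_2\big[(a_0p_1+b_0q_1)(a_0p_2+b_0q_2)+\epsilon_1(p_1+q_1)(p_2+q_2)\big].\end{aligned} \tag{A9}$$

For $L\to\infty$ at fixed $n$ and $\eta$, this behaves as $p_1p_2[1-\eta+\eta(s_1^2+s_2^2)]/(\eta^3L)$, while $|\mu_{12}|\simeq2s_1s_2p_1p_2/(\eta^2L)$. Their ratio gives Eq. (19).
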